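\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textbf{#1 :} }{\hfill$\square$\par\medskip}

\begin{document}

\title{\textbf{The worst-case number of rounds of Hash-to-Min and FastSV}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
\textbf{Summary.} We prove that the Hash-to-Min algorithm finds the connected components of every graph with $n$ vertices in $O(\log n)$ rounds, whatever the numbering of the vertices. This was known for paths. On graphs of diameter at most $d$, the worst case has the exact order $\min\{d,\log n\}$. We also determine the worst case of FastSV, another algorithm which combines minimum labels with pointer jumping. Its order is $\min\{d,\sqrt n\}$, so FastSV admits no polylogarithmic bound, even on planar graphs.

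\medskip\noindent
\textbf{A.M.S. Classification.} 68 W 10, 68 W 40, 05 C 85.

\section{Introduction}

Finding the connected components of a graph is a basic task of parallel computing. Shiloach and Vishkin \cite{SV} showed that it can be done in $O(\log n)$ steps on a graph with $n$ vertices, and faster methods exist in the massively parallel model when the diameter $d$ is small \cite{ASSWZ,BDELM}. The algorithms used on very large graphs are often simpler, and their running times are much less understood. Liu and Tarjan \cite{LT} analyse several such algorithms and point out gaps in the published analyses of others.

We consider two algorithms in which the vertices are numbered and each vertex keeps a \emph{label}, which decreases until it equals the least vertex of its component.

The first is \emph{Hash-to-Min}, designed for MapReduce by Rastogi, Machanavajjhala, Chitnis and Das Sarma \cite{RMCS}. Each vertex holds a set of vertices, initially its closed neighbourhood, and its label is the least element of this set. In one round, each vertex sends its set to its label, and sends its label to every element of its set. It then replaces its set by the union of what it has received. It is proved in \cite{RMCS} that $4\log n$ rounds suffice on a path, and it is conjectured there that $2\log d$ rounds suffice on every graph. Andoni \emph{et al.}\ \cite{ASSWZ} refuted the dependence on $d$: they found graphs of diameter $O(\log n)$ which need $\Omega(\log n)$ rounds. This left open whether the number of rounds is always logarithmic in $n$. We know of no earlier polylogarithmic bound for general graphs. We shall answer the question positively, and show that the worst case has order
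$$
\min\{d,\log n\}.
$$

The second is \emph{FastSV}, due to Zhang, Azad and Hu \cite{ZAH}, on which the connectivity routines of the LAGraph library are based. It omits the unconditional hooking on which the logarithmic bound of \cite{SV} depends, and adds other hooking rules to speed up convergence. Five to ten iterations are reported in \cite{ZAH} for most real graphs, but to our knowledge no worst-case analysis has been given. We shall show that the worst case has order
$$
\min\{d,\sqrt n\}.
$$

In both algorithms a subtree of the forest of labels can be moved from one tree to another, so one cannot simply follow a sequence of mergers. The logarithmic bounds of \cite{LT} concern algorithms in which this never happens. Our proof for Hash-to-Min goes backwards in time. Call a vertex a root if it is its own label. Near any root of an unfinished computation we find, for some $j$, exponentially many (in $j$) vertices which were roots $j$ rounds earlier. The difficulty is that $j$ is not bounded, and that different roots may share these earlier roots. We deal with it by attaching to the roots a nested family of sets of vertices, and by using a maximal inequality to select a time at which the earlier roots can all be counted in a single set. The bound for paths in \cite{RMCS} is not used.

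Section~\ref{results} contains the definitions and the statements, and Section~\ref{prelim} the basic tools. Hash-to-Min is treated in Section~\ref{htm} and FastSV in Section~\ref{fsv}. Section~\ref{why} compares the two informally.

\section{Formulation of the main results} \label{results}

Both algorithms act separately on each component. We therefore let $G=(V,E)$ be a connected undirected graph of diameter $d$, with $V=\{1,\dots,n\}$ and $n\ge2$. We write $N[v]$ for the set formed by $v$ and its neighbours, and $N[A]=\bigcup_{v\in A}N[v]$. Logarithms are in base 2.

Hash-to-Min is defined by $C_0(v):=N[v]$, $m_t(v):=\min C_t(v)$ and
\begin{equation} \label{defH}
C_{t+1}(u):=\{m_t(v): u\in C_t(v)\}\ \cup \bigcup_{v:\,m_t(v)=u}C_t(v).
\end{equation}
Let $\tau_H$ be the least $t$ such that $m_t(v)=1$ for all $v$. One round later, the vertex 1 holds $V$ and every other vertex holds $\{1\}$. This state no longer changes, so the algorithm halts within $\tau_H+2$ rounds.

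\begin{theorem} \label{thH}
For every connected graph and every numbering of its vertices,
$$
\tau_H\le\min\left\{\,76\log n+3,\ 3\lceil d/2\rceil\,\right\}.
$$
The largest number of rounds of Hash-to-Min on connected graphs with at most $n$ vertices and diameter at most $d$ is $\Theta(\min\{d,\log n\})$.
\end{theorem}

\begin{remark} \rm
The main point is the bound $76\log n+3$, whose constant has not been optimised. The lower bound comes from the example of \cite{ASSWZ}. A bound linear in $d$ is asserted in the correctness proof of \cite{RMCS}, by analogy with plain label propagation. Since (\ref{defH}) discards the original edges, we include a proof. The theorem makes no claim about the amount of communication per round.
\end{remark}

FastSV (Algorithm 2 in \cite{ZAH}) is defined by $f_0(v):=v$, $g_t:=f_t\circ f_t$ and
\begin{equation} \label{defF}
f_{t+1}(x):=\min\Big(\{g_t(v):v\in N[x]\}\cup\{g_t(v):\{u,v\}\in E,\ f_t(u)=x\}\Big).
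\end{equation}
We call the elements of the first set the \emph{direct offers} to $x$, and those of the second set the \emph{forwarded offers}. In the terminology of \cite{ZAH}, the former correspond to shortcutting and aggressive hooking, and the latter to stochastic hooking, which is deterministic despite its name. Let $\tau_F$ be the least $t$ such that $f_t(v)=1$ for all $v$. The number of iterations performed differs from $\tau_F$ by at most one.

\begin{theorem} \label{thF}
For every connected graph and every numbering of its vertices,
$$
\tau_F\le\min\left\{\,4\sqrt n+O(\log^2n),\ d\,\right\}.
$$
For every $k\ge3$ there is a numbered connected planar graph with
$$
n<4^k,\qquad d<2^{k+2}\qquad\textrm{and}\qquad\tau_F>2^{k-2}.
$$
Hence the largest number of iterations of FastSV on connected graphs with at most $n$ vertices and diameter at most $d$ is $\Theta(\min\{d,\sqrt n\})$.
\end{theorem}

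\begin{remark} \rm
Theorem~\ref{thF} concerns the synchronous algorithm published in \cite{ZAH}. It does not cover implementations which first sample the edges or renumber the vertices.
\end{remark}

As an example, take the path $1,2,\dots,n$. Then $m_t(v)=\max\{1,v-2^t\}$ and $f_t(v)=\max\{1,v-2^t+1\}$, so both algorithms need $\log n+O(1)$ rounds. They can differ substantially only when several roots compete.

\section{Preliminaries} \label{prelim}

For either algorithm, $L_t$ denotes the set of labels in use at time $t$, that is, the image of $m_t$ or of $f_t$. For $t\ge1$, $R_t$ denotes the set of fixed points of this map, which we call the \emph{roots} at time $t$. By convention $R_0:=V$. Until the end of Section~\ref{htm}, we deal with Hash-to-Min only.

\subsection{Labels and walks}

Write $u\sim_tv$ if $u\in C_t(v)$. By (\ref{defH}) this relation is symmetric, so it defines a graph $G_t$ on $V$, possibly with loops. The edges of $G_{t+1}$ are exactly the pairs
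\begin{equation} \label{edges}
\{u,m_t(v)\}\qquad\textrm{with } u\sim_tv .
\end{equation}
This gives the following \emph{walk rule}: if $w_0,w_1,\dots,w_\ell$ is a walk in $G_t$, then replacing $w_i$ by $m_t(w_i)$ for every odd $i$ yields a walk in $G_{t+1}$.

\begin{lemma} \label{labels}
For all $u\in V$ and $t\ge0$,
\begin{equation} \label{minrule}
m_{t+1}(u)=\min\{m_t(v):v\sim_tu\}
\end{equation}
and
\begin{equation} \label{jump}
m_{t+1}(u)\le m_t(m_t(u))\le m_t(u)\le u .
\end{equation}
In particular, $L_{t+1}\subseteq L_t$ and $R_{t+1}\subseteq R_t$.
\end{lemma}

\begin{pf}
The first set in (\ref{defH}) is $\{m_t(v):v\sim_tu\}$. If $m_t(v)=u$, then $v\sim_tu$, so the minimum of $C_t(v)$ already belongs to that set. This proves (\ref{minrule}). Since $m_t(v)\le u$ whenever $v\sim_tu$, the label of $u$ is at most $u$ at all times. Taking $v=m_t(u)$ in (\ref{minrule}) then gives (\ref{jump}).
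\end{pf}

\subsection{A decreasing family of distances}

Let $\delta_t(x,y)$ be the least $k\ge0$ such that $G_t$ contains a walk of length $2k$ from $x$ to $y$. Every vertex has a loop in $G_0$, so $\delta_0\le\lceil d/2\rceil$. The walk rule does not move the ends of a walk of even length, so
$$
\delta_{t+1}\le\delta_t .
$$
Thus each $G_t$ is connected and each $\delta_t$ is a metric on $V$. The next lemma shows in particular that two roots come closer at every round which they both survive.

\begin{lemma} \label{attract}
Let $t\ge0$.
\begin{enumerate}
\item[(i)] If $u\sim_tv$, then $\delta_t(u,v)\le1$.
\item[(ii)] If $x$ and $y$ are distinct elements of $R_{t+1}$, then $\delta_{t+1}(x,y)\le\delta_t(x,y)-1$.
\end{enumerate}
\end{lemma}

\begin{pf}
For (i), it suffices that $u$ or $v$ has a loop in $G_t$. This is clear for $t=0$. For $t\ge1$, one of them has the form $m_{t-1}(w)$ by (\ref{edges}). As $m_{t-1}(w)\sim_{t-1}w$, this vertex has a loop in $G_t$, again by (\ref{edges}).

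For (ii), note that if $w\sim_tx$, then $x=m_{t+1}(x)\le m_t(w)\le x$, so $m_t(w)=x$. The same holds for $y$. Let $k=\delta_t(x,y)$ and let $x=w_0,\dots,w_{2k}=y$ be a walk in $G_t$. Then $m_t(w_1)=x$ and $m_t(w_{2k-1})=y$, which forces $k\ge2$. The walk given by the walk rule starts with the loop at $x$ and ends with the loop at $y$. Deleting these two steps leaves a walk of length $2k-2$.
\end{pf}

\section{Study of Hash-to-Min} \label{htm}

Theorem~\ref{thH} is the combination of Propositions~\ref{logbound}, \ref{diambound} and~\ref{grid} below.

\subsection{Upper bound in terms of the number of vertices}

\begin{prop} \label{logbound}
We have $\tau_H\le76\log n+3$.
\end{prop}

The proof needs two lemmas. The first one reads the pointer jumping inequality (\ref{jump}) backwards in time, and finds many earlier roots near a given root.

\begin{lemma} \label{many}
Let $1\le t<\tau_H$ and $r\in R_t$. There exist $j\in\{1,\dots,t\}$ and $X\subseteq R_{t-j}$ such that
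$$
|X|>(6/5)^j\qquad\textrm{and}\qquad\delta_t(r,x)\le j+1\quad\textrm{for all }x\in X .
$$
\end{lemma}

\begin{pf}
The graph $G_t$ is connected, $m_t(r)=r$, and $m_t$ is not constant. So there is an edge $v\sim_tu$ with $m_t(v)=r$ and $y:=m_t(u)\ne r$. The sequence $r,v,u,y,m_t(y)$ is a walk in $G_t$. With Lemma~\ref{attract}(i), this shows that $u$, $y$ and $m_t(y)$ are within $\delta_t$-distance 2 of $r$. If $y\in R_t$, we take $j=1$ and $X=\{r,y\}$. We may therefore assume that $y\notin R_t$, and then $u>y>m_t(y)$.

Say that $A\subseteq V$ is an \emph{$s$-chain} if $x'\le m_s(x)$ whenever $x>x'$ are consecutive elements of $A$. The set $A_0:=\{u,y,m_t(y)\}$ is a $t$-chain. Define
$$
A_j:=A_{j-1}\cup m_{t-j}(A_{j-1})\quad(1\le j<t),\qquad
X_j:=A_{j-1}\cap R_{t-j}\quad(1\le j\le t).
$$
For $s\le t$ we have $\delta_t(x,m_s(x))\le\delta_s(x,m_s(x))\le1$. Hence all elements of $X_j$ are within $\delta_t$-distance $j+1$ of $r$, and it remains to find $j$ with $|X_j|>(6/5)^j$.

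Let $1\le j<t$, suppose that $A_{j-1}$ is a $(t-j+1)$-chain, and write $m=m_{t-j}$. For consecutive elements $x>x'$ of $A_{j-1}$, (\ref{jump}) gives
$$
x\ge m(x)\ge m(m(x))\ge x' .
$$
Thus $A_j$ arises from $A_{j-1}$ by inserting $m(x)$, when it is new, immediately below $x$, and $A_j$ is a $(t-j)$-chain. An element $x$ fails to produce a new element only if $m(x)=x$ or $m(x)=x'$. In the first case $x\in X_j$. In the second case $m(x')=x'$ by the last display, so $x'\in X_j$. Each element of $X_j$ accounts for at most two failures, whence $|A_j|\ge2|A_{j-1}|-2|X_j|$. We rewrite this as
$$
2^{-j}(|A_j|-2)\ge2^{1-j}(|A_{j-1}|-2)-2^{1-j}(|X_j|-1).
$$
We sum over $1\le j<t$ and use $|A_0|=3$. Since $R_0=V$, we also have $X_t=A_{t-1}$. We obtain
$$
\sum_{j=1}^t2^{1-j}(|X_j|-1)>1=\sum_{j=1}^\infty2^{1-j}\left((6/5)^j-1\right),
$$
so $|X_j|>(6/5)^j$ for some $j$.
\end{pf}

The sets $X$ obtained from different roots may overlap, so Lemma~\ref{many} cannot be iterated as it stands. We now introduce a notion of ancestry in which no overlap occurs.

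A \emph{route} from $(x,s)$ to $(r,t)$, where $s\le t$, is a sequence of vertices $\gamma_s=x,\gamma_{s+1},\dots,\gamma_t=r$. For $s\le i<t$, its \emph{step $i$} is the passage from time $i$ to time $i+1$, and has the cost
$$
c_i:=\delta_i(\gamma_i,\gamma_{i+1})+\mathbf 1_{\gamma_{i+1}\notin R_{i+1}} .
$$
The route is \emph{admissible} if
\begin{equation} \label{adm}
\sum_{i=a}^{t-1}c_i\le\frac{t-a}2\qquad\textrm{for all } s\le a\le t .
\end{equation}
We write $(x,s)\to(r,t)$ if $x\in R_s$, $r\in R_t$ and there is an admissible route from $(x,s)$ to $(r,t)$. The concatenation of two admissible routes is admissible, so this relation is transitive. If $r\in R_t$, the constant route shows that $(r,s)\to(r,t)$ for all $s\le t$.

\begin{lemma} \label{unique}
If $(x,s)\to(r,t)$ and $(x,s)\to(r',t)$, then $r=r'$.
\end{lemma}

\begin{pf}
Let $\gamma$ and $\gamma'$ be the two admissible routes, with costs $c_i$ and $c_i'$, and put $\Delta_i:=\delta_i(\gamma_i,\gamma_i')$. We claim that
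$$
\Delta_{i+1}\le\Delta_i+c_i+c_i'-1\qquad\textrm{whenever }\Delta_{i+1}>0 .
$$
Indeed, the triangle inequality gives
$$
\delta_i(\gamma_{i+1},\gamma_{i+1}')\le\Delta_i+\delta_i(\gamma_i,\gamma_{i+1})+\delta_i(\gamma_i',\gamma_{i+1}').
$$
If $\gamma_{i+1}$ and $\gamma_{i+1}'$ both belong to $R_{i+1}$, the claim follows from Lemma~\ref{attract}(ii). Otherwise one of the indicators in $c_i+c_i'$ equals 1, and it follows from $\delta_{i+1}\le\delta_i$.

Suppose that $\Delta_t>0$. As $\Delta_s=0$, there is a last index $a<t$ with $\Delta_a=0$. By the claim and (\ref{adm}), $\Delta_t\le\sum_{i=a}^{t-1}(c_i+c_i'-1)\le0$, a contradiction.
\end{pf}

For $r\in R_t$, let $M(r,t)$ be the number of vertices $v$ such that $(v,0)\to(r,t)$. Then $1\le M(r,t)\le n$. By Lemma~\ref{unique}, distinct roots at the same time count disjoint sets of vertices. By transitivity, these sets are nested along the relation $\to$. Therefore
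\begin{equation} \label{mass}
\sum_{x:\,(x,s)\to(r,t)}M(x,s)\le M(r,t)\qquad\textrm{for all } s\le t .
\end{equation}

\begin{pf}[Proof of Proposition~\ref{logbound}]
Let $T$ be an integer with $1\le T<\tau_H$. We have to show that $T\le76\log n+2$. For $t\ge1$ and $r\in R_t$, say that $(r,t)$ is \emph{thin} if
$$
\#\{x:(x,t-k)\to(r,t)\}<2^{k/32}\qquad\textrm{for all }1\le k\le t .
$$

\smallskip\noindent\emph{Construction of a route.}
We build $\gamma_0,\dots,\gamma_T$ backwards, starting from $\gamma_T=1$. Suppose that we have reached a time $t\ge1$, with $\gamma_t\in R_t$.
\begin{itemize}
\item If $(\gamma_t,t)$ is thin, we put $\gamma_{t-1}:=\gamma_t$, call step $t-1$ \emph{idle}, and continue from time $t-1$.
\item Otherwise, by (\ref{mass}), there are $k\ge1$ and $x$ such that $(x,t-k)\to(\gamma_t,t)$ and $M(x,t-k)\le2^{-k/32}M(\gamma_t,t)$. We let $\gamma_{t-k},\dots,\gamma_t$ be an admissible route from $(x,t-k)$ to $(\gamma_t,t)$, call its $k$ steps \emph{busy}, and continue from time $t-k$.
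\end{itemize}
Let $B[a,b)$ and $I[a,b)$ be the numbers of busy and idle steps $i$ with $a\le i<b$. The quantity $M$ does not increase at any stage of the construction, and it stays between 1 and $n$. Hence
\begin{equation} \label{busy}
B[0,T)\le32\log n .
\end{equation}
Idle steps have cost zero. If step $b-1$ is idle, the busy steps in $[a,b)$ form complete admissible routes, together with at most one final part of such a route. So by (\ref{adm}),
\begin{equation} \label{cost}
\sum_{i=a}^{b-1}c_i\le\frac12B[a,b)\qquad\textrm{if step $b-1$ is idle and }a\le b .
\end{equation}

\smallskip\noindent\emph{Choice of a time.}
As in the rising sun lemma of F.~Riesz, we fix $t\in\{1,\dots,T\}$ which maximises $B[1,t)-I[1,t)$. Then
\begin{equation} \label{sun}
I[1,t)\le B[1,t),\qquad\textrm{and}\qquad B[t,b)\le I[t,b)\quad\textrm{for all }t\le b\le T .
\end{equation}
In particular, either $t=T$ or step $t$ is idle, and in both cases $\gamma_t\in R_t$. Let $j$ and $X$ be given by Lemma~\ref{many} for $r=\gamma_t$. Since $(6/5)^4>2$, we have
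\begin{equation} \label{sizeX}
|X|\ge\max\{2,\,2^{j/4}\},\qquad\textrm{and hence}\qquad j\le4\log n .
\end{equation}

\smallskip\noindent\emph{Few idle steps follow that time.}
We claim that $I[t,T)\le3j+1$. Suppose not, and let $b-1$ be the $(3j+2)$-th idle step in $[t,T)$. Then $(\gamma_b,b)$ is thin, and $b-t\le6j+4$ by (\ref{sun}).

For $x\in X$, consider the route which equals $x$ at times $t-j,\dots,t$ and agrees with $\gamma$ at times $t+1,\dots,b$. Each of its first $j$ steps costs at most 1. Its step $t$ costs at most $j+1$, because $\gamma_{t+1}=\gamma_t\in R_{t+1}$. For $a>t$, the cost of its steps in $[a,b)$ is at most $(b-a)/2$ by (\ref{cost}). For $t-j\le a\le t$, the same inequality bounds this cost by
$$
(t-a)+(j+1)+\frac{b-t-(3j+2)}2=\frac{b-a}2+\frac{t-a-j}2\le\frac{b-a}2 .
$$
The route is thus admissible, and $(x,t-j)\to(\gamma_b,b)$ for every $x\in X$. Since $b-(t-j)\le7j+4$ and $(\gamma_b,b)$ is thin,
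$$
|X|<2^{(7j+4)/32}.
$$
The exponent is at most 1 if $j\le4$, and at most $j/4$ if $j\ge4$. This contradicts (\ref{sizeX}) and proves the claim.

Finally, (\ref{busy}), (\ref{sun}) and (\ref{sizeX}) give
$$
T=1+B[1,T)+I[1,t)+I[t,T)\le1+64\log n+3j+1\le76\log n+2,
$$
as required.
\end{pf}

\subsection{Upper bound in terms of the diameter}

\begin{prop} \label{diambound}
We have $\tau_H\le3\lceil d/2\rceil$.
\end{prop}

\begin{pf}
Put $\kappa_t:=\max_{y\in L_t}\delta_t(1,y)$. Then $\kappa_0\le\lceil d/2\rceil$, and $\kappa_t=0$ if and only if $t\ge\tau_H$. It suffices to prove that $\kappa_{t+3}\le\max\{0,\kappa_t-1\}$.

Let $y\in L_{t+3}\subseteq L_{t+2}$ with $y\ne1$. By (\ref{minrule}), $y=m_{t+2}(u)=m_{t+1}(v)$ for some edge $u\sim_{t+1}v$. By (\ref{edges}), one of $u$ and $v$ lies in $L_t$. So $y=m_s(x)$ with $x\in L_t$ and $s\in\{t+1,t+2\}$. Let $k:=\delta_{s-1}(1,x)$, so that $1\le k\le\kappa_t$, and take a walk of length $2k$ from 1 to $x$ in $G_{s-1}$.

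At any time, the neighbours of 1 have the label 1. When the walk rule is applied to a walk from 1, the first step therefore becomes a loop, which we may delete. Doing this once gives a walk of length $2k-1$ from 1 to $x$ in $G_s$. Doing it again gives a walk of length $2k-2$ from 1 to $m_s(x)=y$ in $G_{s+1}$. Hence $\delta_{t+3}(1,y)\le\kappa_t-1$.
\end{pf}

\subsection{Lower bound}

The following example is that of Andoni \emph{et al.}\ \cite{ASSWZ}. We recall it for completeness.

\begin{prop} \label{grid}
For every $h\ge0$ there is a numbered connected graph with $n=(h+2)(2^h+1)+1$, $d\le2h+4$ and $\tau_H>h$.
\end{prop}

\begin{pf}
Take the grid $\{0,\dots,h+1\}\times\{0,\dots,2^h\}$, ordered by the second coordinate and then by the first. Add a largest vertex adjacent to all points $(0,y)$. Call a grid point $u=(x,y)$ \emph{$t$-regular} if $x>t$ and $y\ge2^t$. We show by induction that, for such a point, $C_t(u)$ contains $(x,y-2^t)$ and consists of grid points $(x',y')$ with
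$$
|x'-x|\le1,\qquad|x'-x|+|y'-y|\le2^t .
$$
This implies $m_t(u)=(x,y-2^t)$. The case $t=0$ is clear. If $u$ is $(t+1)$-regular, then $u$ and all elements of $C_t(u)$ are $t$-regular. By (\ref{defH}), $C_{t+1}(u)$ is the union of $C_t(u)-(0,2^t)$ and, possibly, of $C_t(u+(0,2^t))$, which gives the induction step. At time $h$, the point $(h+1,2^h)$ has the label $(h+1,0)$, which is not the least vertex.
\end{pf}

\section{Study of FastSV} \label{fsv}

We now prove Theorem~\ref{thF}. It follows at once from (\ref{defF}) that
\begin{equation} \label{basicF}
f_{t+1}(x)\le f_t(f_t(x))\le f_t(x)\le x,\qquad L_{t+1}\subseteq f_t(L_t)\subseteq L_t,\qquad R_{t+1}\subseteq R_t .
\end{equation}

\subsection{Upper bound}

\begin{prop} \label{upF}
We have $\tau_F\le d$ and $\tau_F\le4\sqrt n+O(\log^2n)$.
\end{prop}

\begin{pf}
The direct offers ensure that $f_t(v)\le r$ whenever $v$ is within distance $t$ of $r$ in $G$. Taking $r=1$ gives $\tau_F\le d$.

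We next bound the number of roots. Let $r\in R_{t+1}$. There is no edge $\{u,v\}$ with $f_t(u)=r>f_t(v)$, since it would forward to $r$ an offer smaller than $r$. So $f_t=r$ on the whole ball of radius $t$ around $r$, which has at least $\min\{t+1,n\}$ vertices. Consequently,
\begin{equation} \label{fewroots}
|R_t|\le\sqrt n\qquad\textrm{for all }t\ge\sqrt n .
\end{equation}

To bound the number of labels we use the logarithms of the lengths of the pointers, as do Liu and Tarjan \cite{LT}, following \cite{TvL}. Put $\Lambda:=\log n$ and
$$
\psi_t(x):=\log\frac n{\max\{1,x-f_t(x)\}}\in[0,\Lambda].
$$
Then
\begin{equation} \label{psi}
\psi_{t+1}(x)\le\frac{\psi_t(x)+\psi_t(f_t(x))}2-\mathbf 1_{f_t(x)\notin R_t}.
\end{equation}
Indeed, if $f_t(x)\in R_t$, then $\psi_{t+1}(x)\le\psi_t(x)\le\Lambda=\psi_t(f_t(x))$. Otherwise $\ell:=x-f_t(x)$ and $\ell':=f_t(x)-g_t(x)$ are positive, and $x-f_{t+1}(x)\ge\ell+\ell'\ge2\sqrt{\ell\ell'}$.

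We sum (\ref{psi}) over $x\in L_t$. By (\ref{basicF}), at least $|L_{t+1}|-|R_t|$ of the indicators equal 1, and
$$
\sum_{x\in L_t}\psi_t(f_t(x))\le\sum_{x\in L_t}\psi_t(x)+\Lambda\,(|L_t|-|L_{t+1}|).
$$
The quantity $\Phi_t:=\sum_{x\in L_t}(\psi_t(x)+\Lambda/2)$ therefore satisfies
$$
\Phi_{t+1}\le\Phi_t-|L_{t+1}|+|R_t| .
$$
If $t\ge\sqrt n$ and $|L_{t+1}|\ge2\sqrt n$, then (\ref{fewroots}) yields
$$
\Phi_t\ge\Phi_{t+1}+\frac{|L_{t+1}|}2\ge\Big(1+\frac1{3\Lambda}\Big)\Phi_{t+1}.
$$
As $\Lambda/2\le\Phi_t\le3\Lambda n/2$, this happens for only $O(\log^2n)$ values of $t$. So $|L_t|+|R_t|\le3\sqrt n$ at some time $t\le\sqrt n+O(\log^2n)$.

It remains to observe that $|L_t|+|R_t|$ strictly decreases as long as $t<\tau_F$. If $L_t\setminus R_t$ is not empty, its largest element is not in $f_t(L_t)$, hence not in $L_{t+1}$. If it is empty, the ends of some edge are labelled by two distinct roots, and the larger of these is not in $R_{t+1}$.
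\end{pf}

\subsection{Lower bound}

Fix $k\ge3$, and put $H:=2^k-1$ and $T:=2^{k-2}-1$, so that $H=4T+3$. The graph has $T+2$ \emph{terminals} $z_0,\dots,z_{T+1}$, joined by the following internally disjoint paths:
\begin{itemize}
\item a path $Q$ with $H$ edges from $z_0$ to $z_1$;
\item for $0\le s<T$ and $i\in\{1,2\}$, a path $Q_{s,i}$ with $2H+1$ edges from $z_0$ to $z_{s+i}$, whose vertices are $q_{s,i}(0)=z_0,\ q_{s,i}(1),\dots,\ q_{s,i}(2H+1)=z_{s+i}$.
\end{itemize}
For $0\le s<T$ we add an edge, called \emph{rung $s$}, between $q_{s,1}(H+1-s)$ and $q_{s,2}(H+1-s)$. Drawing the paths around $z_0$ in the order $Q,Q_{0,1},Q_{0,2},Q_{1,1},\dots$ shows that the graph is planar. It has $4HT+H+T+1<4^k$ vertices, and its diameter is at most $4H+2<2^{k+2}$.

Deleting the rungs and the middle edge of each path leaves a forest with one terminal in each tree. The \emph{depth} $h(x)$ is the distance in this forest from $x$ to its terminal. Every deleted edge joins two vertices of the same depth. The edges between different trees lie at depth $H$, except for the middle edge of $Q$, which lies at depth $2^{k-1}-1$.

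We number the vertices in order of nondecreasing depth, beginning with
$$
z_{T+1}<z_T<\dots<z_1<z_0 .
$$

\begin{prop} \label{lowF}
On this graph, $\tau_F>k+T$.
\end{prop}

The first $k$ rounds only prepare a convenient configuration.

\begin{lemma} \label{prepare}
At time $k$, every vertex is labelled by the terminal of its tree, except for $z_0$ and one inner vertex of $Q$, which have the label $z_1$.
\end{lemma}

\begin{pf}
Let $\pi$ be the parent map of the forest, fixing the terminals, and let $a_t:=2^t-1$. Let $t\le k-1$ and suppose that $f_t=\pi^{a_t}$, which is true for $t=0$. A vertex $x$ then receives the direct offer $g_t(\pi(x))=\pi^{a_{t+1}}(x)$.

Every other offer to $x$ is $\pi^{2a_t}(v)$, where $v\ne\pi(x)$ and $v\in N[u]$ for some $u$ equal to $x$ or descending from $x$. In particular $h(v)\ge h(x)$. If $h(v)>2a_t$, this offer is strictly deeper than $\pi^{a_{t+1}}(x)$, hence larger. If $h(v)\le2a_t$, the offer is the terminal of $v$, while $\pi^{a_{t+1}}(x)$ is the terminal of $x$. These differ only if $\{u,v\}$ joins two trees at a depth at most $2a_t=a_{t+1}-1$.

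For $t\le k-2$ there is no such edge, so $f_{t+1}=\pi^{a_{t+1}}$. For $t=k-1$ the only such edge is the middle edge of $Q$. It gives the label $z_1$ to its end $u$ in the tree of $z_0$, and to $f_{k-1}(u)=z_0$. It has no effect in the other direction, since $z_0>z_1$.
\end{pf}

\begin{pf}[Proof of Proposition~\ref{lowF}]
For $0\le t\le T$ and $t<j\le T+1$, define
$$
W_j(t):=\{q_{s,i}(p):s+i=j,\ p\ge H+1-t\}.
$$
This set contains $z_j$. Let $D_t$ be the set of vertices of depth less than $t$ in the trees of $z_0,\dots,z_{t-1}$. Let $S_0$ be the set of inner vertices of $Q$ with label $z_1$ at time $k$, and let $S_t:=\{q_{t-1,1}(H+2-t)\}$ for $t\ge1$. Since $H=4T+3$, the set $N[D_t]$ meets none of the sets $W_j(t)$, $S_t$ and $\{z_t\}$. Also, $N[D_t]\cup\{z_t\}\subseteq D_{t+1}$ for $t<T$.

We show by induction on $t\le T$ that
\begin{equation} \label{inv}
f_{k+t}(x)=\left\{
\begin{array}{ll}
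z_j&\textrm{if }x\in W_j(t),\ j>t,\\
z_{t+1}&\textrm{if }x\in S_t\cup\{z_t\},\\
z_t\textrm{ or }z_{T+1}&\textrm{if }x\in D_t,\\
z_t&\textrm{otherwise.}
\end{array}\right.
\end{equation}
For $t=0$ this is Lemma~\ref{prepare}. Suppose that it holds for some $t<T$. Then $g_{k+t}$ equals $z_j$ on $W_j(t)$ for $j\ge t+2$, equals $z_{T+1}$ on a subset of $D_t$, and equals $z_{t+1}$ everywhere else.

Let $j\ge t+2$. The paths $Q_{s,i}$ ending at $z_j$ have $s\ge t$, and for $s>t$ the ends of rung $s$ are outside $W_j(t)$. So the neighbours of $W_j(t)$ outside this set are
\begin{enumerate}
\item[(a)] the vertices $q_{s,i}(H-t)$ with $s+i=j$, which have the label $z_t$;
\item[(b)] for $j=t+2$ only, the end $q_{t,1}(H+1-t)$ of rung $t$. It belongs to $W_{t+1}(t)$, so it has the label $z_{t+1}$, and it is the only element of $S_{t+1}$.
\end{enumerate}
The least direct offer is therefore $z_j$ on $W_j(t+1)$ for $j\ge t+2$, is $z_{t+2}$ on $S_{t+1}$, is $z_{T+1}$ on a subset of $D_{t+1}$, and is $z_{t+1}$ everywhere else.

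Forwarded offers go only to the labels in use, namely $z_t,\dots,z_{T+1}$.
\begin{itemize}
\item By (a) with $j=T+1$, the vertex $z_t$ is offered $z_{T+1}$ and takes this label. This agrees with (\ref{inv}) at $t+1$, since $z_t\in D_{t+1}$.
\item No vertex with label $z_{t+1}$ is adjacent to $D_t$. So by (a) and (b), the least offer forwarded to $z_{t+1}$ is $z_{t+2}$, which becomes its label.
\item For $t+2\le j\le T$, the vertices with label $z_j$ are those of $W_j(t)$. They forward only $z_j$ and $z_{t+1}>z_j$, so $z_j$ remains a root. So does the least vertex $z_{T+1}$.
\end{itemize}
This proves (\ref{inv}) for $t+1$. At time $k+T$, the vertex $q_{0,1}(H-T)$ thus has the label $z_T$, which is not the least vertex.
\end{pf}

As $k+T>2^{k-2}$, Propositions~\ref{upF} and~\ref{lowF} give Theorem~\ref{thF}.

\section{An explanation for the gap between the two algorithms} \label{why}

This section is informal and is not used in the proofs. Both algorithms satisfy the same pointer jumping inequality, by (\ref{jump}) and (\ref{basicF}). They differ in what happens when two roots reach vertices which carry a common label.

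In Hash-to-Min, two vertices with a common label are at $\delta_t$-distance at most one, and they remain so at all later times. Once the two roots have reached them, Lemma~\ref{attract}(ii) forces one of these roots to disappear within a bounded number of rounds. This is the property behind Lemma~\ref{unique}.

In FastSV, the two roots are forwarded to the common label, and the smaller one is written there. If that label is not a root, the vertices which carried it move to another label during the same round, and never read what has been written. In the graph of Proposition~\ref{lowF} this happens at every round, because the common label runs through $z_0,z_1,z_2,\dots$ Each surviving root then gains only a bounded number of vertices per round. The rungs make the roots meet one pair at a time, and each meeting supplies the next common label. Keeping $T$ roots waiting for up to $T$ rounds takes about $T^2$ vertices, which explains the order $\sqrt n$.

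\end{document}
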